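# Superradiant Solid at Fixed Excitation Number: Existence, Unbounded Range and an Exact Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a lattice of Rydberg atoms in a single-mode cavity has a superradiant solid (SRS) ground state in every dimension. At fixed excitation number, which the Hamiltonian conserves, the SRS extends well beyond the region reported so far. It borders the half-filled solid on both sides at every coupling below the end point of that solid, including couplings where phase separation had been inferred. At suitable detunings its density window grows at least as $1/g^2$ when the atom-light coupling $g$ decreases, also with the full van der Waals tail in one and two dimensions. For the chain we find the ground state exactly on a two-parameter surface, where the SRS is homogeneous and has negative compressibility. For perfect blockade and moderate coupling, the photon density has no jump at any filling below one half. We also prove that the SRS exists in the grand-canonical ensemble.

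***Introduction.***— Phases with two coexisting orders are delicate, because quantum fluctuations or phase separation often remove them. Atoms in cavities offer a clean setting in which to look for them. Collective coupling to one light mode produces superradiance (SR) [1], while the repulsion between Rydberg atoms produces crystals. The two ingredients have now been combined in the laboratory [2].

Zhang *et al.* [3] predicted that their competition gives a superradiant solid (SRS). Their quantum Monte Carlo study of a chain found this phase next to the half-filled crystal (Solid-1/2), in a window $\Delta\rho\approx0.1$ of the excitation density that closes at a tricritical point. They found first-order melting, and assigned the skipped densities to phase separation.

The SRS was later seen on the square lattice [4] and in the related Dicke-Ising model [5,6], although its presence in one dimension has been disputed [7]. The most complete account is by Hörmann [8]. He gives Landau and $1/d$ expansions, and finds numerically a narrow SRS wedge, ending in a finite jump, in the blockade limit of the chain. He also argues that the Larkin-Pikin mechanism [9] makes the melting first order for all $d\le3$. To our knowledge, the existence of the SRS has so far rested on numerics and expansions, with the excitation number left free to adjust.

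In this Letter we prove that the SRS exists in every dimension, and we treat the sectors of fixed excitation number directly. Their ground states cannot be obtained from the grand-canonical ones by a Maxwell construction. The SRS continues past the tricritical point, its density window can be arbitrarily wide, and in one dimension it can be solved exactly.

***The model.***— We place $N=L^d$ two-level atoms on a periodic hypercubic lattice with $L$ even and coordination number $z=2d$. Let $n_i$ project on the Rydberg state, and let $S_i=n_i-\frac12$. In the frame rotating at the atomic frequency,

$$
H=\Delta\,\psi^\dagger\psi-\frac{g}{\sqrt N}\sum_i(\sigma_i^+\psi+{\rm H.c.})+H_{\rm int},
\qquad
H_{\rm int}=V\sum_{\langle ij\rangle}n_in_j+\frac12\sum_{i,j}U(i-j)S_iS_j. \tag{1}
$$

Here $\Delta>0$ is the cavity detuning and $g>0$. The excitation number $N_{\rm ex}=\psi^\dagger\psi+\sum_in_i$ is conserved. We allow $0<V\le\infty$, where $V=\infty$ (perfect blockade) forbids neighboring excitations.

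The tail $U$ is even, acts beyond nearest neighbors, and is **zero unless stated otherwise**. Writing it with $S_i$ instead of $n_i$ only shifts the atomic frequency. We measure it by

$$
\tau=\tfrac14\sum_r|r|_\infty|U(r)| .
$$

For the van der Waals tail $U(r)=V/|r|^6$, we have $\tau=\frac12[\zeta(5)-1]V<0.02V$ in $d=1$. In $d=2$, the shells $|r|_\infty=1$, $2$ and $k\ge3$ contribute at most $0.5V$, $0.27V$ and $8V/k^4$ to the sum, so $\tau<0.24V$.

For $U=0$, Eq. (1) is the model of Ref. [3], with $V=C_6$ and $\psi\to-\psi$. Without interactions it is the rotating-wave Dicke model. Without light it is a classical lattice gas, whose Solid-1/2 consists of the two Néel configurations. In terms of the staggered spins $s_i=2(-1)^{i_1+\dots+i_d}S_i$, these are $s\equiv1$ and $s\equiv-1$. A bond with $s_i\ne s_j$ will be called a *wall*. Its two atoms are both unexcited or both excited.

***Analytical approach.***— We start from a variational principle that keeps all atomic correlations. For a translation-invariant state $\omega$ of the atoms on $\mathbb Z^d$, let

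$$
n=\omega(n_0),\qquad m=\omega(\sigma_0^x),\qquad C(r)=\omega(s_0s_r),
$$

and let $w$ be the mean of $H_{\rm int}$ per site. These states form a compact set under convergence of local expectations. At excitation density $\rho$ the photon density is $y=\rho-n$, and we define

$$
\mathcal E(\omega)=\Delta y-g\sqrt y\,m+w,\qquad e(\rho)=\min_{\omega:\,n\le\rho}\mathcal E(\omega). \tag{2}
$$

We also need the short-range Hamiltonian

$$
K(x,h)=H_{\rm int}-h\sum_in_i-x\sum_i\sigma_i^x .
$$

By a ground state of $K$ we mean a translation-invariant state of minimal energy per site. The reduction to such a Hamiltonian is well known when $N_{\rm ex}$ is unconstrained [6,10]. We need it in a fixed sector.

**Proposition.** *Let $N\to\infty$ with $N_{\rm ex}/N\to\rho>0$.*

*(a) The ground-state energy per site tends to $e(\rho)$. All limit points of $\langle\psi^\dagger\psi\rangle/N$ and $\langle s_0s_r\rangle$ lie between the extreme values of $y$ and $C(r)$, respectively, on the minimizers of (2). Also, $\liminf N^{-2}\sum_{ij}\langle\sigma_i^+\sigma_j^-\rangle$ is at least the smallest value of $m^2/4$ on them.*

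*(b) Limits of minimizers at densities $\rho_k\to\rho$ are minimizers at $\rho$.*

*(c) A minimizer with $y>0$ is a ground state of $K(x,h)$ with*

$$
x=g\sqrt y,\qquad h=\Delta-\frac{g^2m}{2x}. \tag{3}
$$

*Proof.* In a fixed sector the atomic configuration determines the photon number $\nu$. Thus $H$ acts on the atoms alone, with off-diagonal elements $-g\sqrt{\nu/N}$. By the Perron-Frobenius theorem its ground state $\Psi$ is unique, positive and translation invariant.

Cut the values of $\nu$ into windows of length $R=\lceil\sqrt N\rceil$, and write $\Psi=\sum_k\sqrt{p_k}\Psi_k$ with normalized components. The off-diagonal energy is $O(N)$ and all its terms have one sign. For one of the $R$ possible offsets of the windows, the terms linking different windows therefore sum to $O(\sqrt N)$. Inside a window, $\sqrt{\nu/N}$ varies by $O(N^{-1/4})$. Hence

$$
\langle H\rangle/N=\sum_kp_k\,\mathcal E(\Psi_k)+o(1).
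$$

Each $\Psi_k$ is translation invariant, so compactness gives $\min_k\mathcal E(\Psi_k)\ge e(\rho)-o(1)$.

For the upper bound, place independent copies of a minimizer, restricted to cubes of side $\ell$, on the lattice, separated by unexcited layers. The atomic density is strictly below $\rho$ and has fluctuations $O(N^{-1/2})$. We may therefore project on $\nu\ge0$ and replace $\nu/N$ by its mean, at a cost $o(N)$. The energy per site tends to $e(\rho)$ as $N\to\infty$ and then $\ell\to\infty$.

It follows that, apart from a vanishing total weight, the $\Psi_k$ approach the set of minimizers. The three observables in (a) conserve $\nu$, so their expectations are averages over $k$. Together with $\langle A^\dagger A\rangle\ge|\langle A\rangle|^2$ for $A=\sum_i\sigma_i^-$, this proves (a).

Mixing a state with a little of the unexcited state makes the constraint $n\le\rho$ strict. Hence $\limsup e(\rho_k)\le e(\rho)$, and (b) follows by continuity of $\mathcal E$.

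For (c), differentiate $\mathcal E((1-t)\omega+t\omega')$ at $t=0^+$. The result is the change of $w-hn-xm$ from $\omega$ to $\omega'$, which must be nonnegative for every $\omega'$. ∎

We say that the system is an **SRS** if every minimizer has $y>0$, and *every* ground state of the associated $K(x,h)$ has $m>0$ and $\liminf_{r\to\infty}C(r)>0$. This definition excludes a mixture of Solid-1/2 and SR domains. Each ergodic component of a minimizer is itself a ground state of $K(x,h)$, so each carries both orders. Table I lists our results.

| Theorem | Fixed quantity | Setting | Result |
|---|---|---|---|
| 1 | $N_{\rm ex}$ | all $d$ | SRS on both sides of the whole Solid-1/2 |
| 2 | $N_{\rm ex}$ | all $d$, tails allowed | density window at least of order $1/g^2$ |
| 3 | chemical potential | all $d$ | SRS in an open wedge |
| 4 | $N_{\rm ex}$ | all $d$, $V=\infty$ | no jump of the photon density |
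| 5 | $N_{\rm ex}$ | $d=1$ | exact solution, negative compressibility |

TABLE I. Summary of the results.

Three elementary facts will be used repeatedly. Let $q_0$ and $q_1$ be the fractions of bonds with no excitation and with two excitations. Then $q=q_0+q_1$ is the wall density, and $n-\frac12=\frac12(q_1-q_0)$.

First, $\sigma_0^x$ anticommutes with $s_0s_j$ for each neighbor $j$. Hence $m^2+\omega(s_0s_j)^2\le1$, which gives

$$
m^2\le4q. \tag{4}
$$

Second, let $D_h$ be $w-hn$ minus its Néel value. For $U=0$ it equals $\frac12hq_0+\frac12(zV-h)q_1$. If $s_0\neq s_r$, a lattice path from $0$ to $r$ contains a wall, so the tail changes $D_h$ by at most $d\tau q$. Thus

$$
D_h\ge d\,\gamma(h)\,q,\qquad \gamma(h)=\frac{\min(h,\,zV-h)}{z}-\tau. \tag{5}
$$

Third, let $T_\theta$ be the translation average of the product state with one sublattice in $\cos\theta|e\rangle+\sin\theta|{\rm g}\rangle$ and the other in $|{\rm g}\rangle$. It obeys the blockade and has

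$$
q_0=\sin^2\theta,\qquad q_1=0,\qquad m=\sin\theta\cos\theta. \tag{6}
$$

***Quantum fluctuations.***— We next show that the crystal survives the cavity field. The stability of classical order under weak quantum perturbations is well known [11]. We need a version that is uniform in $V$, includes $d=1$ and power-law tails, and covers all ground states. The proof adapts Dobrushin's shift of contours [12] to imaginary time.

**Lemma 1.** *Allow a tail $U$. If $0<x\le\gamma(h)/(22z)$, every ground state of $K(x,h)$ has $m>0$ and $C(r)\ge5/9$ for all $|r|_1\ge2$.*

*Proof.* Write $\gamma=\gamma(h)$. For small $\theta>0$, the state $T_\theta$ has $D_h-xm<0$. Since $D_h\ge0$ in all states, ground states have $m>0$.

*Step 1: paths.* Take a finite box with $s=1$ outside. Its ground state is obtained by imaginary-time projection from $s\equiv1$. This gives a positive measure on paths $s_i(t)$, with weight $x\,dt$ for each spin flip, times $\exp[-\int E(t)\,dt]$. Here $E$ is the diagonal energy.

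Let $X\subset\mathbb Z^d\times\mathbb R$ be the set where $s=-1$, and suppose that it contains the point $(0,0)$. Let $W$ be the connected component of that point, with its holes filled. Both $W$ and its complement are connected. The boundary of $W$ consists of $2j$ flips and of wall segments with total duration $\ell$. We have $s=-1$ just inside this boundary and $s=1$ just outside.

*Step 2: removing $W$.* Put $M=X\setminus W$ and $P=W\setminus X$. Neither set touches the boundary of $W$. In particular $P+e_1\subset W$, where $e_1$ is a lattice unit vector. Replace $X$ by

$$
X'=M\cup(P+e_1).
$$

This deletes the flips and walls of $W$, keeps those of $M$, and translates those of $P$. A translated wall keeps its occupation numbers, because both $s$ and the sublattice are reversed. Each deleted wall lowers the nearest-neighbor energy by $h/z$ or $V-h/z$.

To treat the tail, fix a time and let $b_r(Y)$ count the pairs $(i,i+r)$ with exactly one end in $Y$. Compare $b_r(X)$ with $b_r(M)+b_r(P)$, and $b_r(X')$ with the equal number $b_r(M)+b_r(P+e_1)$. Only pairs with exactly one end in $W$ contribute to these two differences.

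- If the outer end is not in $M$, the two contributions are $\pm1$ and $0$.
- If the outer end is in $M$, they are $-1$ and either $0$ or $-2$.

Hence $|b_r(X')-b_r(X)|\le b_r(W)$, which is at most $|r|_\infty$ times the number of walls of $W$. The tail energy changes by at most $\frac14\sum_r|U(r)|\,b_r(W)$, that is, by at most $\tau$ per wall.

The weight of $X$ is therefore at most $x^{2j}e^{-\gamma\ell}$ times that of $X'$. The map $X\mapsto(W,X')$ is injective and preserves the measure on flip times. So the probability that $s_0(0)=-1$ is at most the integral of $x^{2j}e^{-\gamma\ell}$ over all admissible $W$.

*Step 3: counting.* Regard the flips of $W$ as vertices and its maximal wall segments as edges. Every vertex has degree $z$.

This graph is connected. Indeed, in any component the flips at the two ends of a bond are paired by segments. The numbers of its flips on neighboring sites thus have equal parity, and so all are even. These flips bound a bounded set whose boundary is part of that of $W$. Since $W$ and its complement are connected, that set is $W$.

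Take as root the first wall met from the origin in direction $e_1$ at time zero. Each site passed carries at least two flips, so the root has at most $j$ positions. Summing over the sites and times of its two ends gives $(2/\gamma)^2$.

Now explore the graph in a fixed order. Of the $2j(z-1)$ other edge ends, exactly $2j-2$ lead to new flips. Each gives a factor $4/\gamma$, from two time directions, two sites and $\int_0^\infty e^{-\gamma t}dt$. We bound the weights of the remaining edges by one. Using $\binom{2j(z-1)}{2j-2}\le[e(z-1)]^{2j}$, we obtain

$$
{\rm Prob}[s_0(0)=-1]\le\sum_{j\ge1}\frac j4\,\lambda^{2j}=\frac{\lambda^2}{4(1-\lambda^2)^2}\le\frac19,
\qquad \lambda=\frac{4e(z-1)x}{\gamma}<\frac12 .
$$

The same bound holds at every site, so $\langle s_is_{i+r}\rangle\ge5/9$ in the box.

*Step 4: all ground states.* Add $\eta\sum_is_is_{i+r}$ to $K$, with $\eta>0$. This is a change of $U(\pm r)$, and $\lambda<\frac12$ persists for small $\eta$. Averaging the box states over translations and enlarging the box gives a ground state $\omega_\eta$ of the perturbed Hamiltonian with $C_\eta(r)\ge5/9$.

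Let $\omega$ be any ground state of $K$, and let $k(\cdot)$ denote the mean of $K$ per site. Then $k(\omega_\eta)+\eta C_\eta(r)\le k(\omega)+\eta C(r)$ and $k(\omega)\le k(\omega_\eta)$. Hence $C(r)\ge5/9$. ∎

The fields $x$ and $h$ are not known in advance, so we also give a criterion that involves only the state.

**Lemma 2.** *If $x>0$ and some ground state of $K(x,h)$ has $\sqrt q\le1/(100z^2)$, then the hypothesis of Lemma 1 holds.*

*Proof.* By particle-hole symmetry we may assume $h\le zV/2$. Optimizing $T_\theta$ shows that a ground state obeys

$$
D_h-xm\le\tfrac14\Big(h-\sqrt{h^2+4x^2}\Big). \tag{7}
$$

If $h\le0$, the right side is at most $-|h|/4-x/2$. By (4) the left side is at least $-|h|q/2-2x\sqrt q$, a contradiction.

So $h>0$ and $D_h\ge0$, and the right side of (7) is at most $-x^2/(2h+2x)$. With (4) this gives $x/(h+x)\le4\sqrt q\le1/(25z^2)$. Hence $x\le h/(22z^2)=\gamma(h)/(22z)$. ∎

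Finally, the blockade improves (4) by a factor of four. Equation (6) shows that the new constant is optimal.

**Lemma 3.** *Every translation-invariant state with $q_1=0$ satisfies $m^2\le q(1-q^2)$.*

*Proof.* Here $q=1-2n$. Let $\Pi_i$ project on the configurations in which $i$ and all its neighbors are unexcited, and put $p_0=\omega(\Pi_0)$. The blockade gives $m=2\,{\rm Re}\,\omega(\sigma_0^+\Pi_0)$. For any positive function $a$ of the occupations away from $0$, the Cauchy-Schwarz inequality yields

$$
m^2\le4\,\omega(a\Pi_0)\,\omega(n_0/a).
$$

The choice $a=1$ gives $m^2\le2p_0(1-q)$.

Next let $f$ count the neighbors of $0$ that have no excited neighbor other than possibly $0$, and choose $a=1-f/(2z)$. When $\Pi_0=1$, we have $f=\sum_{j\sim0}\Pi_j$. Hence

$$
\omega(a\Pi_0)=\frac1{2z}\sum_{j\sim0}\omega(\Pi_0+\Pi_j-\Pi_0\Pi_j)\le\frac q2 .
$$

Also $1/a\le1+f/z$, and $p_1=\omega(n_0f)$ is the probability that a site has exactly one excited neighbor. Counting excited neighbors gives $zn\le p_1+z(1-n-p_0-p_1)$, so $p_1/z\le q-p_0$. Thus $\omega(n_0/a)\le n+q-p_0$, and $m^2\le q(1+q-2p_0)$.

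Adding the two bounds on $m^2$ with weights $q$ and $1-q$ eliminates $p_0$ and proves the claim. ∎

***Phase diagram.***— At $\rho=\frac12$ the Néel state has $\mathcal E=0$. The Solid-1/2 therefore ends at the coupling

$$
g_*=\sup\{g:\ e(\tfrac12)=0\}.
$$

A grand-canonical ground state is also a ground state in its own sector, so the entire Solid-1/2 lobe of Ref. [3] lies in $g\le g_*$.

**Theorem 1.** *For every $d\ge1$ and every $0<g<g_*$ there is $\delta>0$ such that the system is an SRS for $0<|\rho-\frac12|<\delta$. Moreover,*

$$
g_*^2\ge\tfrac12\sup_{0<h<\Delta}(\Delta-h)\min(h,zV-h). \tag{8}
$$

*Proof.* At $\rho=\frac12$ we have $w=D_h-hy$. Equations (4) and (5) give

$$
\mathcal E\ge\tfrac12\min(h,zV-h)\,q+(\Delta-h)y-2g\sqrt{yq}.
$$

Requiring this quadratic form in $\sqrt q$ and $\sqrt y$ to be nonnegative gives (8).

Let $g<g_*$. A minimizer at $\rho=\frac12$ cannot have $\sqrt y\,m>0$, since it would then have negative energy at every larger coupling. So $0=\mathcal E\ge\Delta y+w$, which forces $y=w=0$ and hence $q=0$. By part (b) of the Proposition, all minimizers have $\sqrt q\le1/(100z^2)$ when $\rho$ is close to $\frac12$.

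It remains to exclude $y=0$ for such $\rho\ne\frac12$. A state with $y=0$ has $\mathcal E=w\ge w_{\rm cl}$, where $w_{\rm cl}=zV\max(\rho-\frac12,0)$. If $V=\infty$ and $\rho>\frac12$, there is no such state. Otherwise take $T_\theta$, or its particle-hole image, at atomic density $\rho-y$. Its energy is $w_{\rm cl}+O(y)-g\sqrt y\,m$, with $m$ bounded away from zero as $y\to0$. This is below $w_{\rm cl}$ for small $y>0$.

Hence every minimizer has $y>0$. Part (c) of the Proposition and Lemmas 2 and 1 finish the proof. ∎

Theorem 1 does not require weak coupling. It applies beyond the tricritical point of Ref. [3], where the grand-canonical system jumps directly from the solid to the SR phase.

The window becomes much wider when the cavity frequency lies inside the classical plateau of the crystal. Added excitations then go mostly into the cavity and create few walls.

**Theorem 2.** *Allow a tail $U$. If $\gamma=\gamma(\Delta)>0$ and $g\le d\gamma/2$, the system is an SRS for all*

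$$
\frac12<\rho\le\frac12+\Big(\frac{\gamma}{42\,z\,g}\Big)^2 .
$$

For $U=0$, the condition $\gamma>0$ is $0<\Delta<zV$. For the untruncated van der Waals interaction in $d=1$ and $d=2$, it holds on an interval around $\Delta=zV/2$.

*Proof.* Up to a constant, $\mathcal E=D_\Delta-xm$ with $x=g\sqrt y$. Comparing a minimizer with the Néel state gives

$$
d\gamma q\le D_\Delta\le xm\le2x\sqrt q .
$$

If $y=0$, then $q=0$ and $\rho=n=\frac12$, which is excluded. So $y>0$, and

$$
\sqrt q\le\frac{2x}{d\gamma},\qquad 0\le m\le\frac{4x}{d\gamma}.
$$

By (3), $0\le\Delta-h\le2g^2/(d\gamma)$, and hence $\gamma(h)\ge\frac34\gamma$. Furthermore $q\le y$ and $y\le\rho-\frac12+\frac q2$, so $y\le2(\rho-\frac12)$. Therefore $x\le\sqrt2\,\gamma/(42z)\le\gamma(h)/(22z)$, and Lemma 1 applies. ∎

We now turn to the ground state of $H-\mu N_{\rm ex}$, with $\mu<\Delta$. In the notation of Ref. [3], $\mu=\tilde\mu+\Delta$.

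**Theorem 3.** *For every $d\ge1$ there is $\kappa>0$ such that the grand-canonical ground state is an SRS whenever*

$$
0<\mu<\kappa V,\qquad 2\mu<J<2(1+\kappa)\mu,\qquad\text{where }J=\frac{g^2}{\Delta-\mu}.
$$

*Proof.* Since $\mu<\Delta$, the density stays bounded, and its limit points minimize $e(\rho)-\mu\rho$. We may thus vary $y$ and $\omega$ independently. The optimum has $\sqrt y=gm/[2(\Delta-\mu)]$, which leaves the functional $D_\mu-Jm^2/4$ with $m\ge0$.

For $J>2\mu$ this functional is negative on $T_\theta$ with small $\theta$. Every minimizer therefore has $m>0$, $y>0$ and

$$
\mu q_0+(zV-\mu)q_1\le(1+\kappa)\,\mu\,m^2 .
$$

As $\kappa\to0$, every limit of such states has $q_1=0$ and $q\le m^2$. Lemma 3 then forces $q=0$. By compactness, $\sqrt q\le1/(100z^2)$ once $\kappa$ is small enough, and Lemmas 2 and 1 apply. ∎

The same functional governs the Dicke-Ising model [6,8]. Theorem 3 thus establishes, in every dimension, the existence of the wedge found numerically for the chain in Ref. [8].

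***Melting and exact solution.***— With an unconstrained photon field, the system jumps over the critical region of $K$, even for perfect blockade [8]. At fixed excitation number and moderate coupling, the blockaded system skips no state.

**Theorem 4.** *Let $V=\infty$, $d\ge1$ and $g<\Delta/\sqrt8$. At each $0<\rho<\frac12$, all minimizers have the same values of $y>0$, $n$ and $m$, and these depend continuously on $\rho$. Every ground state of every $K(x,h)$ with $x>0$ is a minimizer at some $\rho$.*

*Proof.* Let $\bar m(n)$ be the largest $m$ among blockaded states of density $n$. It is concave on $[0,\frac12]$, and positive in the interior by (6). Put $\delta=\frac12-\rho$ and $G(y)=\bar m(\rho-y)$. We must minimize $\Delta y-g\sqrt y\,G(y)$ over $0\le y\le\rho$.

The minimum is negative, so a minimizer has $0<y<\rho$ and $\Delta^2y<g^2G^2$. Lemma 3 gives $G^2\le2(\delta+y)$, and therefore $3y<\delta$.

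Since $G$ is concave and nonnegative on $[-\delta,\rho]$, we have $G'\le G/(y+\delta)$. In the sense of distributions,

$$
(\sqrt y\,G)''\le-\frac{G}{4y^{3/2}}+\frac{G'}{\sqrt y}\le\frac{G}{4y^{3/2}}\,\frac{3y-\delta}{y+\delta}<0
$$

for $0<y<\min(\rho,\delta/3)$. The energy is strictly convex on this interval, so the minimizing $y$ is unique. Then $n$ and $m=\bar m(n)$ are unique too, and part (b) of the Proposition gives continuity.

The continuous function $n=\rho-y$ tends to $0$ and $\frac12$ at the two ends, so it takes every value in between. A ground state of $K(x,h)$ with $x>0$ maximizes $m$ at its own density. It has $m>0$, by (7) and $D_h\ge\min(0,h/2)$, so $0<n<\frac12$ by Lemma 3. It is therefore a minimizer at the corresponding $\rho$. ∎

By (8), $g_*\ge\Delta/\sqrt8$ here, so the system is an SRS just below half filling. On lowering $\rho$ it passes through all ground states of the blockade model without a cavity. For the chain, that model is understood to melt at an Ising transition [13].

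For finite $V$ and $d=1$ we can go further. Define

$$
F(u)=\frac1\pi\int_0^\pi\sqrt{1+u+2\sqrt u\cos k}\;dk,\qquad
y_c=\frac{V^2}{16g^2},\qquad v=\frac{\rho-\frac12}{y_c}.
$$

We use three known results for the Ising chain $V\sum_iS_iS_{i+1}-x\sum_i\sigma_i^x$, with $u=(4x/V)^2$.

1. Its ground-state energy per site is $-VF(u)/4$. The correlation $C(r)$ tends to $(1-u)^{1/4}$ for $u<1$ and to $0$ for $u>1$ [14].
2. For $0<u<1$ it has exactly two pure infinite-volume ground states, related by the spin flip, and for $u>1$ it has one [15]. Periodic states of minimal energy density are infinite-volume ground states [16], so they all have the same $C(r)$.
3. On an even ring, the ground-state energy of $\frac V2\sum_i(S_i+S_{i+1}-b)^2-x\sum_i\sigma_i^x$ is smallest at $b=0$. This is Gaussian domination [17], after every second spin is rotated by $\pi$ about the $x$ axis.

This chain has appeared before in cavity problems, where it gives a direct first-order transition and no SRS [18]. Its ordered states at $x>0$ are then never ground states. At fixed excitation number they are.

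**Theorem 5.** *Let $d=1$, $V<\infty$, $v>0$ and $v\ne1$. Suppose that*

$$
\Delta=V+\frac{4g^2}{V}F'(v),\qquad 4+\ln\Big(1+\frac1{|1-v|}\Big)\le\frac{\pi V^4}{4g^4}. \tag{9}
$$

*Then the minimizers are the translation-invariant ground states of the Ising chain at $u=v$, and*

$$
y=\rho-\tfrac12,\qquad n=\tfrac12,\qquad m=2\sqrt v\,F'(v),\qquad
e(\rho)=V\big(\rho-\tfrac14\big)+\frac V4\big[vF'(v)-F(v)\big].
$$

*For $v>1$ the state is superradiant and $C(r)\to0$. For $v<1$ it is an SRS with*

$$
\lim_{r\to\infty}C(r)=\Big[1-\frac{16g^2}{V^2}\Big(\rho-\frac12\Big)\Big]^{1/4}, \tag{10}
$$

*and, at fixed $\Delta$, $g$ and $V$,*

$$
\limsup_{t\to0}\frac{e(\rho+t)+e(\rho-t)-2e(\rho)}{t^2}\le-\frac{2g^4}{V^3}. \tag{11}
$$

*Proof.* For an arbitrary admissible state put $u=y/y_c$, so that $n-\frac12=y_c(v-u)$. Result 3 with $b=2n-1$ gives

$$
V\omega(S_0S_1)-xm\ge-\frac V4F(u)+2V\big(n-\tfrac12\big)^2 .
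$$

Insert this in (2), using $w=V\omega(S_0S_1)+Vn-V/4$ and the value of $\Delta$. We find

$$
\frac4V\Big[\mathcal E-V\big(\rho-\tfrac14\big)\Big]\ge vF'(v)-F(v)+8y_c^2(u-v)^2-\mathcal R(u), \tag{12}
$$

where $\mathcal R(u)=F(u)-F(v)-F'(v)(u-v)$. Equality holds for the Ising ground state at $u=v$. It is therefore enough to show that $\mathcal R(u)<8y_c^2(u-v)^2$ for all $u\ge0$ with $u\neq v$.

For $u\le1$ we have $F(u)=\sum_{k\ge0}c_ku^k$, where $c_k=\binom{1/2}{k}^2\le1/[\pi k(2k-1)^2]$ for $k\ge1$. Thus $k(k-1)c_k\le1/(4\pi k)$, and

$$
4\pi F''(u)\le\tfrac12-\ln(1-u)\qquad(u<1).
$$

For $u>1$ we have $F(u)=\sqrt u\,F(1/u)$, so $F''(u)=\sum_{k\ge0}(k^2-\frac14)c_ku^{-k-3/2}$. For $k\ge1$,

$$
\big(k^2-\tfrac14\big)c_k\le\frac1{4\pi k}+\frac1{2\pi k(2k-1)} .
$$

The last terms sum to $(\ln2)/\pi<\frac14$, so they are outweighed by the term $k=0$. Hence $4\pi F''(u)\le\ln[u/(u-1)]$. In both ranges,

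$$
4\pi F''(u)\le\frac12+\ln\Big(1+\frac1{|u-1|}\Big).
$$

The integral defining $F$ shows that $F'$ is continuous at $u=1$. Taylor's formula therefore gives

$$
\mathcal R(u)=(u-v)^2\int_0^1(1-t)F''(u_t)\,dt,\qquad u_t=v+t(u-v).
$$

Write $u_t-1=(v-1)(1-\beta t)$. Set $t_1=1$ if $\beta\le1$, and $t_1=1/\beta$ otherwise. Then $|u_t-1|\ge|v-1|\,|t-t_1|$, and so

$$
\ln\Big(1+\frac1{|u_t-1|}\Big)\le\ln\Big(1+\frac1{|v-1|}\Big)-\ln|t-t_1| .
$$

The last term has integral at most $1+\ln2$ over $[0,1]$. Since $\frac12+2(1+\ln2)<4$,

$$
\frac{\mathcal R(u)}{(u-v)^2}<\frac1{8\pi}\Big[4+\ln\Big(1+\frac1{|v-1|}\Big)\Big]\le8y_c^2 ,
$$

where the second inequality is (9). This identifies the minimizers. Results 1 and 2 give $C(r)$, and the Hellmann-Feynman theorem gives $m$.

To prove (11), keep $\Delta$ fixed and use the Ising ground state at $u=v'$ as a trial state at $\rho'=\frac12+v'y_c$. This gives

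$$
e(\rho')\le V\big(\rho'-\tfrac14\big)+\frac V4\big[v'F'(v)-F(v')\big],
$$

with equality at $\rho'=\rho$. There the right side has second derivative $-VF''(v)/(4y_c^2)$. For $v<1$ we have $F''(v)\ge2c_2=1/32$, which gives (11). ∎

The second condition in (9) removes only an exponentially small neighborhood of the critical density $\frac12+y_c$. For $g=V/2$ the SRS window has width $\Delta\rho=1/4$, and at most $|1-v|<2\times10^{-4}$ is removed. For $g=V/4$ the width is $\Delta\rho=1$, and at most $|1-v|<10^{-85}$ is removed. Across the window, the required detuning changes only from $V+g^2/V$ to $V+4g^2/(\pi V)$.

Equation (11) expresses negative compressibility. It implies that $e$ has no supporting line at $\rho$, so the grand-canonical density jumps over this value. This proves a first-order grand-canonical transition at these parameters. It also shows that the true ground state at a skipped density can be a homogeneous SRS.

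***Discussion.***— A short-range system reaches the convex envelope of its energy by splitting into domains. Here all atoms feel the same cavity field, so a dark solid cannot sit next to a bright fluid. Such ensemble inequivalence is familiar for long-range forces, including bosons with cavity-mediated density interactions [19]. It is also well known that a constraint can alter a transition [20]. In the present model, changing the photon number changes the atomic density. The cost of doing so is the term $8y_c^2(u-v)^2$ in (12), and it stabilizes the SRS.

Fixed $N_{\rm ex}$ is the appropriate description of an isolated system on times shorter than the photon and Rydberg lifetimes. Equation (10) then relates the imaged staggered correlations to the photon density $\rho-\frac12$ with no free parameter.

Our results have several limits. We have not treated losses or state preparation. Crystalline order is defined by taking $N\to\infty$ before $r\to\infty$, and the constants in Theorems 1–3 are far from optimal. We have not determined the order of melting at finite $V$ away from the surface (9), or inside its excluded interval. Theorem 4 shows that the cavity adds no discontinuity, but it does not prove that the transition of the bare blockade model is continuous.

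***Conclusion.***— The superradiant solid is a ground state of the cavity-coupled Rydberg lattice in every dimension and in both ensembles. At fixed excitation number it accompanies the half-filled solid up to the end point of that solid, and its density window has no upper bound as the coupling decreases. For perfect blockade and $g<\Delta/\sqrt8$, the photon density is continuous at all fillings below one half. On the surface (9) for the chain, the energy and both order parameters are known exactly.
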